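# Sharp bounds for Dehornoy's class and for the order of Coxeter-like groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the structure group of an involutive nondegenerate solution of the Yang–Baxter equation of size $n$ and class $d$ has a Coxeter-like quotient of order $d^n$. We determine the growth of the largest possible class: it is $\exp((1+o(1))\sqrt{n\log n})$. For indecomposable solutions we prove $d\le n^3$. We obtain the optimal bound $d\le n$, conjectured by Feingesicht, when $n$ is a prime power or the permutation group has a Sylow tower.

## 1. Introduction

A *cycle set*, or RC-quasigroup, is a set $X$ with an operation $*$ whose left translations are bijective and which satisfies
$$(x*y)*(x*z)=(y*x)*(y*z).$$
Finite cycle sets are equivalent to finite involutive nondegenerate set-theoretic solutions of the Yang–Baxter equation.

Let $n=|X|$, and let $G\le\operatorname{Sym}(X)$ be the group generated by the left translations. The cycle set is *indecomposable* if $G$ is transitive. In the notation of [1], its *class* is the least $d\ge1$ such that $\Omega_{d+1}(x,\dots,x,y)=y$ for all $x,y$.

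Dehornoy's main theorem [1] says that killing the twisted powers $x^{[d]}$ in the structure group gives a *Coxeter-like group* $\overline G$ of order $d^n$. For $d\ge 2$, this group provides a Garside germ for the Garside element $\Delta^{d-1}$. Thus $d$ controls both the size of the quotient and the power of $\Delta$ required. Dehornoy's bound is $d<(n^2)!$.

### Previous results

Lebed, Ramírez and Vendramin [5, Theorem G] identified $d$ with the additive exponent of the brace on $G$. Hence $d$ divides $|G|$, and therefore $n!$; see Feingesicht [6] and Castelli–Ramírez [7]. Since $G$ is solvable [2], Dixon's bound for solvable permutation groups [8] gives
$$d\le 24^{(n-1)/3}.$$
This is the best general bound I know of in the literature, for arbitrary as well as for indecomposable cycle sets.

Feingesicht [6] made two conjectures.

* **(I)** If $X$ is indecomposable, then $d\le n$.
* **(II)** Let $a_n$ be the largest product of the parts of a partition of $n$ into distinct parts. Then $d\le a_n$, and this bound is sharp.

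He proved the inequality in (II) for square-free cycle sets with abelian $G$. Castelli and Ramírez [7] verified the two inequalities for further special families.

### New results

We write $d_p$ and $d_{p'}$ for the $p$-part and the prime-to-$p$ part of $d$. Let $M_p=M_p(G)$ be the largest size of an orbit of a Sylow $p$-subgroup of $G$ on $X$.

**Theorem A.** Let $X$ be indecomposable. Then $d_p\le M_p$ for every prime $p$, and
$$d\le n^3.$$
If $G$ is nilpotent, then $d$ divides $n$.

A finite group has a *Sylow tower* if it is trivial, or if it has a nontrivial normal Sylow subgroup whose quotient has a Sylow tower. All supersolvable groups have one, and the property passes to quotients.

**Theorem B.** Let $X$ be indecomposable. If $n$ is a prime power, or if $G$ has a Sylow tower, then $d\le n$.

In the prime-power case nothing is assumed about $G$, whose order may involve other primes. The bound is attained for every $n$, by $x*y=y+1$ on $\mathbb Z/n$.

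Let $D(n)$ be the largest class of a cycle set of size $n$. Let $\mathfrak g(n)$ be Landau's function, the largest order of an element of $S_n$.

**Theorem C.** We have
$$0\le \log D(n)-\log\mathfrak g(n)=O(n^{1/3}\log n).$$
Consequently $\log D(n)\sim\sqrt{n\log n}$ and $D(n)=a_n^{o(1)}$. So, for all sufficiently large $n$, the inequality in (II) is true and its sharpness assertion is false.

These results give the following quantitative form of Dehornoy's theorem.

**Corollary.** The largest order of $\overline G$ over cycle sets of size $n$ is
$$\exp\big((1+o(1))\,n^{3/2}\sqrt{\log n}\big).$$
For indecomposable cycle sets, $|\overline G|\le n^{3n}$. Under either hypothesis of Theorem B, $|\overline G|\le n^n$, and this is optimal.

I do not prove (I) for all indecomposable cycle sets, nor the inequality in (II) for every $n$.

The main new tool is Lemma 2. Apart from the results cited explicitly, we use only standard finite group theory, including the theorems of Hall and Clifford.

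## 2. Bijective cocycles

A *system* $(G,X,A,\pi,\varphi)$ consists of:

* a finite group $G$ acting faithfully on a finite nonempty set $X$;
* a $G$-module $A$;
* a bijection $\pi:G\to A$ with $\pi(gh)=\pi(g)+g\pi(h)$;
* an equivariant map $\varphi:X\to A$.

It is *generating* if $\varphi(X)$ generates $A$, and *transitive* if $G$ is transitive on $X$. We put $\gamma=\pi^{-1}$.

Every finite cycle set gives a generating system, its permutation brace [2, 3, 4]. Here $A=(G,+)$, the map $\pi$ is the identity, and $\varphi(x)$ is the inverse of $y\mapsto x*y$. By [5, Theorem G], the class is
$$d=\exp A.$$

We recall two standard facts about systems.

**(F1)** If $h\in G$ fixes $a\in A$, then $h\gamma(a)=\gamma(\pi(h)+a)$. In particular, if $\gamma(a)$ fixes $a$, then $\gamma(a)^k=\gamma(ka)$ for all integers $k$. This is immediate from the cocycle identity.

**(F2)** Write $A=A_p\oplus A_{p'}$, and denote the components of our maps by $\pi_p,\pi_{p'},\varphi_p,\varphi_{p'}$. The *affine action*
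$$g\bullet a=\pi_p(g)+ga$$
of $G$ on $A_p$ is transitive. The stabilizer of $0$ is the Hall $p'$-subgroup $G_{p'}=\gamma(A_{p'})$. Likewise $G$ acts transitively on $A_{p'}$, and the stabilizer of $0$ is the Sylow subgroup $G_p=\gamma(A_p)$. Therefore:

* $G$ is solvable, by Hall's theorem;
* a normal $p'$-subgroup of $G$ acts trivially on $A_p$, both affinely and linearly;
* a nontrivial $p$-element has no fixed point in the affine action on $A_p$;
* $(G_p,X,A_p,\pi,\varphi_p)$ is a system.

The last construction is a form of the cabling of [5].

## 3. The cycle lemma and Theorem A

The following count is a version of Dehornoy's RC-calculus for a tuple of points.

**Lemma 1.** In a system, let $x_1,\dots,x_\ell\in X$ have pointwise stabilizer $H$. For $u\in\mathbb Z^\ell$ put $\theta(u)=\sum_i u_i\varphi(x_i)$, and let
$$\Lambda=\{u\in\mathbb Z^\ell:\gamma(\theta(u))\in H\}.$$
Then
$$H\gamma(\theta(u))=H\gamma(\theta(v))\iff u-v\in\Lambda. \tag{1}$$
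Moreover, $\Lambda$ is a subgroup of $\mathbb Z^\ell$ of index at most $\prod_i|Gx_i|$.

*Proof.* The group $H$ fixes every $\theta(v)$. By (F1), $H\gamma(\theta(v))=\gamma(\pi(H)+\theta(v))$, which gives (1). Thus $u-v\in\Lambda$ is an equivalence relation, so $\Lambda$ is a subgroup. Its index is at most $|G:H|\le\prod_i|Gx_i|$. ∎

We now choose a tuple for which $\Lambda$ is as small as possible. The choice imitates the familiar shortest-cycle proof that a square matrix with no zero row has a nonzero principal minor.

**Lemma 2 (cycle lemma).** In a system, suppose that all the elements $\varphi(x)$ have the same order $p^k>1$, where $p$ is prime. Then $G$ has an orbit on $X$ of size at least $p^k$.

The system need not be transitive or generating.

*Proof.* Put $j_x=p^{k-1}\varphi(x)$ and $t_x=\gamma(j_x)\ne1$. Draw an arc $x\to y$ whenever $t_x$ moves $y$, allowing loops. By faithfulness every vertex has an outgoing arc. Choose a shortest directed cycle
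$$x_1\to x_2\to\cdots\to x_\ell\to x_1,$$
and write $j_i,t_i$ for $j_{x_i},t_{x_i}$.

Apply Lemma 1 to this tuple. Clearly $\Lambda\supseteq p^k\mathbb Z^\ell$. It suffices to prove equality, since then $p^{k\ell}\le\prod_i|Gx_i|$.

Suppose the inclusion is strict. Then $\Lambda/p^k\mathbb Z^\ell$ has an element of order $p$. So $\Lambda$ contains a vector $p^{k-1}(c_1,\dots,c_\ell)$ with $0\le c_i<p$ and not all $c_i$ zero.

If $\ell=1$, it follows that $p^{k-1}\in\Lambda$. Then $t_1$ fixes $x_1$, contradicting $x_1\to x_1$.

Let $\ell\ge2$, and rotate the indices so that $c_\ell\ne0$. Since the cycle is shortest, $t_i$ fixes every vertex of the cycle except $x_{i+1}$, with indices taken modulo $\ell$. In particular $t_i$ fixes $j_i$. By (F1), $t_i$ has order $p$ and $t_i^c=\gamma(cj_i)$ for all $c$.

For $i<\ell$, the element $t_i$ fixes $j_1,\dots,j_i$. Repeated use of (F1) therefore gives
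$$w:=\gamma\Big(\sum_{i<\ell}c_ij_i\Big)=t_{\ell-1}^{c_{\ell-1}}\cdots t_1^{c_1}.$$
Every factor fixes $x_1$, so $w$ does. By (1),
$$t_\ell^{-c_\ell}=\gamma(-c_\ell j_\ell)\in Hw,$$
so $t_\ell^{-c_\ell}$ also fixes $x_1$. As $t_\ell$ has order $p$ and $p\nmid c_\ell$, the element $t_\ell$ fixes $x_1$. This contradicts $x_\ell\to x_1$. ∎

**Lemma 3.** A transitive solvable permutation group $G$ of degree $n$ satisfies $\prod_pM_p(G)\le n^3$. In particular, the product of the primes dividing $|G|$ is at most $n^3$.

*Proof.* We use induction on $n$, the case $n=1$ being trivial.

Suppose $G$ is imprimitive. Let $G_1$ be the group induced on a nontrivial block system, and $G_2$ the group induced on one block by its stabilizer. Then $M_p(G)\le M_p(G_1)M_p(G_2)$, and induction applies.

Suppose $G$ is primitive. Then $G=V\rtimes H$, where $V$ is a vector space of order $n$ and characteristic $r$, and $H\le\operatorname{GL}(V)$. Let $H_0$ be a Hall $r'$-subgroup of $H$. By Halasi and Podoski [9], for a linear group of order coprime to $|V|$ there are two vectors whose common stabilizer is trivial. Hence $\prod_{p\ne r}M_p\le|H_0|\le n^2$. Also $M_r\le n$. ∎

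**Proof of Theorem A.** By transitivity, the generators $\varphi_p(x)$ of $A_p$ all have the same order, which must be $d_p$. If $d_p>1$, Lemma 2 applied to $(G_p,X,A_p,\pi,\varphi_p)$ gives $d_p\le M_p$. Lemma 3 then gives $d\le n^3$.

If $G$ is nilpotent, each $G_p$ is normal, so its orbits have a common size dividing $n$. Then $d_p\mid M_p\mid n$ for every $p$, and $d\mid n$. ∎

## 4. A reduction theorem and Theorem B

To reach $d\le n$ we must show that the different primes compete for the same points. The next proposition does this.

**Proposition 4.** Let $(G,X,A,\pi,\varphi)$ be a transitive generating system, with $d=\exp A$. Let $p$ divide $|G|$. Suppose that $N\trianglelefteq G$ contains $G_p$, and that the orbits of $N$ have size $m$, a power of $p$.

Then the set $X'$ of $N$-orbits carries a transitive generating system whose group is a quotient of $G$ and whose module has exponent $d'$ satisfying
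$$d\le m\,d'.$$

*Proof.* Replace $N$ by the kernel of the action of $G$ on $X'$. This does not change its orbits.

We construct quotient $G$-sets
$$X=X_0\to X_1\to\cdots\to X_s=X'.$$
Let $\Gamma_i$ and $N_i$ be the images of $G$ and $N$ in $\operatorname{Sym}(X_i)$. If $N_i=1$, stop. Otherwise choose a minimal normal subgroup $V_i$ of $\Gamma_i$ inside $N_i$, and let $X_{i+1}$ be the set of its orbits.

These orbits have a common size $\mu_i>1$ dividing $m$. Hence $V_i$ is an elementary abelian $p$-group, and $\prod_i\mu_i=m$. Let $K_i\le N_i$ be the kernel of $\Gamma_i\to\Gamma_{i+1}$.

**Step 1: the prime-to-$p$ part descends.** We construct, for each $i$:

* a $\Gamma_i$-module $B_i$ of order prime to $p$;
* a surjective cocycle $\rho_i:\Gamma_i\to B_i$ whose zero set is a Sylow $p$-subgroup $S_i$;
* an equivariant map $\psi_i:X_i\to B_i$ whose image generates $B_i$.

For $i=0$ take $A_{p'}$, $\pi_{p'}$ and $\varphi_{p'}$.

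Suppose these data are given for some $i<s$. The normal $p$-subgroup $V_i$ lies in $S_i$, which is a point stabilizer of the transitive affine action on $B_i$. So $V_i$ acts trivially on $B_i$. Hence $\psi_i$ factors through $X_{i+1}$, and the linear action of $K_i$ on $B_i$ is trivial.

It follows that $\rho_i|_{K_i}$ is a homomorphism. Its kernel $P_i=K_i\cap S_i$ is a normal Sylow $p$-subgroup of $K_i$, and $K_i/P_i\cong\rho_i(K_i)$ is abelian. Put
$$e_i=\exp(K_i/P_i).$$

For $k\in K_i$ and $g\in\Gamma_i$, the cocycle identity gives
$$\rho_i(gkg^{-1})=g\rho_i(k),\qquad \rho_i(kg)=\rho_i(k)+\rho_i(g).$$
Thus $B_{i+1}=B_i/\rho_i(K_i)$ is a $\Gamma_{i+1}$-module, and $\rho_i,\psi_i$ induce maps $\rho_{i+1},\psi_{i+1}$. The zero set of $\rho_{i+1}$ is $K_iS_i/K_i$, as required.

The group $\Gamma_s=G/N$ has order prime to $p$. So $S_s=1$, and $\rho_s$ is bijective. This gives the system on $X'$, with $d'=\exp B_s$, and
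$$d_{p'}\le d'\prod_i e_i. \tag{2}$$
It remains to prove that $d_p\le m/\prod_ie_i$.

**Step 2: the action on fibres.** Put $Q=N\cap G_{p'}$, a Hall $p'$-subgroup of $N$, and let $Q_i$ be its image in $\Gamma_i$. Then $L_i=Q_i\cap K_i$ is a Hall $p'$-subgroup of $K_i$. It is abelian of exponent $e_i$.

*Claim.* If $e_i>1$, then $L_i$ has exactly one fixed point on each fibre $F$ of $X_i\to X_{i+1}$, and its other orbits on $F$ have size at least $e_i$.

The group $V_i$ induces a regular abelian $p$-group $V_F$ on $F$. Such a group is its own centralizer in $\operatorname{Sym}(F)$. An element of $L_i$ centralizing $V_i$ therefore acts trivially on every fibre. So $L_i$ acts faithfully on $V_i$ by conjugation.

The normal $p$-subgroup $P_i$ of $\Gamma_i$ acts trivially on the irreducible module $V_i$. By Clifford's theorem, $V_i$ is a direct sum of $\Gamma_i$-conjugate irreducible modules for the abelian group $K_i/P_i\cong L_i$. On each summand, $L_i$ induces a cyclic group acting freely on the nonzero vectors. These cyclic groups all have the same order, and by faithfulness that order is $e_i$.

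Consequently every nonzero vector of the quotient module $V_F$ has an $L_i$-orbit of size at least $e_i$.

Finally, $K_i$ is transitive on $F$, and $|F|$ is a power of $p$. So a point stabilizer contains a Hall $p'$-subgroup of $K_i$. By conjugacy of Hall subgroups, $L_i$ fixes a point of $F$. Taking this point as origin identifies $F$ with $V_F$ as an $L_i$-set. This proves the claim.

**Step 3: counting orbits.** Let $R$ be the normalizer of $Q$ in $N$. Take $y\in X$, with image $y_i$ in $X_i$. The number of $Q$-orbits in $Ry$ is
$$\frac{|Ry|}{|Qy|}=\prod_{i<s}\frac{|R_{y_{i+1}}\,y_i|}{|Q_{y_{i+1}}\,y_i|},$$
where the subscripts denote stabilizers.

The $i$th factor is at most $\mu_i/e_i$. This is clear if $e_i=1$. If $e_i>1$, then $e_i<\mu_i$ by Step 2, and there are two cases.

* If $L_i$ fixes $y_i$, then $y_i$ is its only fixed point in that fibre. The image of $R$ normalizes $L_i$, so $R_{y_{i+1}}$ fixes $y_i$. The factor is $1$.
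* Otherwise the denominator is at least $|L_iy_i|\ge e_i$, and the numerator is at most $\mu_i$.

Writing $Z$ for the set of $Q$-orbits on $X$, we conclude that
$$\text{every }R\text{-orbit on }Z\text{ has size at most }\ m\Big/\prod_ie_i. \tag{3}$$

**Step 4: the group $C=R\cap G_p$ acts faithfully on $Z$.** Suppose that $1\ne t\in C$ stabilizes every $Q$-orbit. Since $t$ acts trivially on $X_s$, for some $i$ its image $\bar t$ in $\Gamma_i$ is a nontrivial element of $K_i$.

Being a $p$-element, $\bar t$ lies in $P_i$. It normalizes $Q_i$, so
$$[\bar t,Q_i]\le P_i\cap Q_i=1.$$
Each $Q_i$-orbit on $X_i$ is stable under $\bar t$ and has size prime to $p$, so it contains a fixed point of $\bar t$. As $\bar t$ commutes with $Q_i$, it fixes the orbit pointwise. Hence $\bar t=1$, a contradiction.

**Step 5: a system on $Z$.** Since $\pi_p(Q)=0$, the linear and affine actions of $Q$ on $A_p$ agree. For $g\in G_p$, the group $Q$ therefore fixes $\pi(g)=g\bullet0$ if and only if
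$$g^{-1}Qg\le G_{p'}\cap N=Q.$$
So $\pi$ maps $C$ bijectively onto the group $A_p^Q$ of $Q$-fixed elements. For $O\in Z$ put
$$\Phi(O)=\sum_{x\in O}\varphi_p(x).$$
By Step 4, $(C,Z,A_p^Q,\pi,\Phi)$ is a system.

We check that every $\Phi(O)$ has order $d_p$. Let $Y$ be the $N$-orbit containing $O$. Since $|Y|$ is a power of $p$, the Sylow subgroup $G_p$ of $N$ is transitive on $Y$.

The elements $j_x=(d_p/p)\varphi_p(x)$, for $x\in Y$, are nonzero and span an $\mathbb F_pG_p$-module $J$. As $G_p$ is a $p$-group, $J$ has a nonzero quotient with trivial action. All the $j_x$ have the same image in this quotient. That image generates the quotient, so it is nonzero. Since $p\nmid|O|$, we get $\sum_{x\in O}j_x\ne0$, as required.

Lemma 2 now gives a $C$-orbit on $Z$ of size at least $d_p$. By (3), $d_p\le m/\prod_ie_i$. Multiplying by (2) gives $d\le md'$. ∎

**Proof of Theorem B.** We prove the statement for all transitive generating systems. The case $n=1$ is trivial.

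If $n>1$ is a power of $p$, apply Proposition 4 with $N=G$. Then $m=n$ and $d'=1$.

If $G\neq1$ has a Sylow tower, let $N$ be a nontrivial normal Sylow subgroup. The resulting system has $n/m<n$ points, and its group again has a Sylow tower. By induction $d'\le n/m$, so $d\le n$. ∎

## 5. The largest class

Now let $X$ be any cycle set of size $n$, with its generating system.

**Lemma 5.** For every prime $p$ we have $d_p\le M_p^2\le n^2$. If $p$ is odd and $M_p=p$, then $d_p=p$.

*Proof.* We work in the system $(G_p,X,A_p,\pi,\varphi_p)$ and bound the order of each generator $a=\varphi_p(x)$.

By Lemma 1 with $\ell=1$, there is an integer $1\le t\le M_p$ such that $\gamma(ta)$ fixes $x$. By (F1), the order of $ta$ equals that of $\gamma(ta)$. The order of an element of $G_p$ is the length of its longest cycle, so it is at most $M_p$. Thus $a$ has order at most $M_p^2$.

Suppose that $p$ is odd and $M_p=p$. Then $G_p$ is a nontrivial elementary abelian group. Put $g=\gamma(a)$ and $u=g-1\in\operatorname{End}(A_p)$.

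Applying $\pi$ to $g\gamma(b)=\gamma(b)g$ gives $\gamma(b)a=a+ub$ for every $b\in A_p$. So the $G_p$-orbit of $a$ is $a+uA_p$, and $|uA_p|\le p$. The $p$-element $g$ acts trivially on this subgroup. Hence $pu=0$ and $u^2=0$, and
$$0=\pi(g^p)=\sum_{i=0}^{p-1}g^ia=pa+\binom p2ua=pa.\qquad∎$$

The next lemma rules out a prime that occurs only through multipliers on orbits of distinct prime sizes.

**Lemma 6.** Let $p\mid d$, and let $Y_1,\dots,Y_k$ be the $G$-orbits on which $G_p$ acts nontrivially. Their sizes cannot be pairwise distinct primes, all different from $p$.

*Proof.* Note that $k\ge1$. Suppose the sizes are such primes $r_1,\dots,r_k$.

Let $N$ be the normal closure of $G_p$. It acts trivially outside the $Y_i$. Since $G$ is solvable, $N$ embeds in $\prod_i\operatorname{AGL}_1(r_i)$.

The image of $N$ in the $i$th factor is a nontrivial normal subgroup of a primitive group, so it is transitive. It also contains an element of order $p\ne r_i$. Its derived subgroup is therefore the translation group $T_i$ of order $r_i$. As the $r_i$ are distinct,
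$$[N,N]=T_1\times\cdots\times T_k,$$
and each $T_i$ is normal in $G$.

Put $r=r_1$ and let $v$ generate $T_1$. Then $U=(v-1)A_r$ is a $G$-submodule of $A_r$.

For $i>1$, the group $T_i$ acts trivially on $A_r$ by (F2), so $\varphi_r$ is constant on $Y_i$. On $Y_1$, the map $\varphi_r$ is constant modulo $U$. Thus $N$ fixes every generator $\varphi_r(x)$ modulo $U$, and acts trivially on $A_r/U$.

It follows that $\pi_r$ induces a homomorphism $N\to A_r/U$. This homomorphism is zero, because $N$ is generated by $p$-elements. Hence $\pi_r(v)=(1-v)a$ for some $a\in A_r$. This says that $v\bullet a=a$, contradicting (F2). ∎

**Proof of Theorem C.** For $\tau\in S_n$, the cycle set $x*y=\tau(y)$ has class equal to the order of $\tau$. So $D(n)\ge\mathfrak g(n)$.

For the upper bound let $n\ge8$, and put $z=n^{1/3}$. Call a $G$-orbit *small* if its size is at most $z^2$.

*Exceptional primes.* Let $E$ be the set of primes $p$ satisfying at least one of the following conditions:

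1. $p\le z$;
2. $p$ divides the order of the group induced on an orbit that is not small;
3. $p\mid r^j-1$ for some prime $r\le z$ and some $j\ge1$ with $r^j\le z^2$.

There are fewer than $z$ orbits that are not small. By Lemma 3, each contributes fewer than nine primes greater than $z$. There are $O(z)$ prime powers as in condition 3, and each $r^j-1$ has at most one prime factor greater than $z$. Hence $|E|=O(z)$, with an absolute implied constant.

Let $S$ be the set of prime divisors of $d$ outside $E$. For $p\in S$, the group $G_p$ moves only points of small orbits. So $M_p\le z^2<p^2$, and $p$ is odd. By Lemma 5,
$$d\le n^{2|E|}\prod_{p\in S}p. \tag{4}$$

*The other primes have sum at most $n$.* For a prime $r>z$, let $w_r$ be the total size of the small orbits whose size is divisible by $r$. The size of a small orbit has at most one prime factor greater than $z$, so $\sum_rw_r\le n$.

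Say that $r$ *covers* a prime $p$ if either

* $p=r$ and $w_r>0$, or
* $p\mid r-1$ and $w_r\ge2r$.

The distinct prime divisors of $r-1$ have sum at most $r-1$, and $w_r$ is a multiple of $r$. So the primes covered by $r$ have sum at most $w_r$.

We claim that every $p\in S$ is covered. Let $Y$ be any orbit on which $G_p$ acts nontrivially; it is small. The group induced on $Y$ embeds in an iterated wreath product of primitive solvable groups whose degrees multiply to $|Y|$. Hence $p$ divides $|\operatorname{AGL}_j(r)|$ for some prime power $r^j$ dividing $|Y|$.

Since $p\notin E$, we must have $r>z$. Therefore $j=1$ and $p\mid r(r-1)$.

If $p$ is not covered, it follows that $r\ne p$ and $w_r=r$. Then $|Y|=r$, and $Y$ is the only orbit of that size. This holds for every orbit on which $G_p$ acts nontrivially, contradicting Lemma 6. The claim follows, and so $\sum_{p\in S}p\le n$.

*Conclusion.* Some permutation of $n$ points has one cycle of each length $p\in S$. Hence $\prod_{p\in S}p\le\mathfrak g(n)$, and (4) gives
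$$\log d\le\log\mathfrak g(n)+O(n^{1/3}\log n).$$
Landau's theorem [10] states that $\log\mathfrak g(n)\sim\sqrt{n\log n}$. Thus $\log D(n)\sim\sqrt{n\log n}$.

Finally, let $k$ be the largest integer with $k(k+1)/2\le n$. Enlarging the last part of $1+2+\cdots+k$ shows that $a_n\ge k!$. Therefore
$$\log a_n\ge(1+o(1))\sqrt{n/2}\,\log n,$$
and $\log D(n)/\log a_n\to0$. ∎

The Corollary follows from Theorems A, B and C and Dehornoy's formula $|\overline G|=d^n$.
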